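# Short proofs of stability and the energy identity for Yang–Mills–Higgs pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two theorems of Han, Jin and Wen on Yang–Mills–Higgs pairs. Their classification of weakly stable pairs on spheres is reduced to differentiating one scalar function twice. Their assertion that the Higgs field has length one has exceptions, which we determine exactly. Their four-dimensional energy identity is deduced from one global weighted $L^1$ bound on the curvature, with no analysis on necks.

## 1. Results and earlier work

Let $P$ be a principal bundle over a closed connected Riemannian manifold $(M,g)$. Its structure group $G$ is compact, and we fix an invariant inner product on the Lie algebra. Let $E$ be associated to $P$ by a nonzero orthogonal representation. This covers both the vector-valued and the adjoint-valued Higgs fields of [HJW].

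For a smooth connection $A$, with curvature $F$ and covariant derivative $\nabla$, and a smooth section $u$ of $E$, put
$$
\mathcal E_g(A,u)=\frac12\int_M |F|^2+|\nabla u|^2+W(u),\qquad W(u)=\frac\lambda4(1-|u|^2)^2,\quad\lambda\ge0 .
$$
A *Yang–Mills–Higgs pair* is a critical point of $\mathcal E=\mathcal E_g$. It satisfies
$$
d_A^*F=\beta(u,\nabla u),\qquad \nabla^*\nabla u=\frac\lambda2(1-|u|^2)u, \tag{1}
$$
where $\beta:E\times E\to\operatorname{ad}P$ is the parallel bilinear map defined by $\langle\beta(v,w),\sigma\rangle=-\langle w,\sigma v\rangle$.

Let $Q$ be the Hessian of $\mathcal E$ at such a pair. Let $\mathcal C$ be the space of variations $L^2$-orthogonal to all gauge directions $(-d_A\sigma,\sigma u)$. The pair is *weakly stable* if $Q\ge0$ on $\mathcal C$. This is the condition $\lambda_1\ge0$ of [HJW]. We write $\mu(A)$ for the lowest eigenvalue of $\nabla^*\nabla$ on sections of $E$.

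**Theorem A (stability).** *Let $(A,u)$ be a weakly stable pair on the round sphere $S^n$, $n\ge4$.*

1. *We have $\nabla u=0$ and $d_A^*F=0$. If $n\ge5$, then $F=0$.*
2. *If $\lambda>0$, then $|u|\equiv1$, except in the following case: $n=4$, $u\equiv0$, and $A$ is a weakly stable Yang–Mills connection with $\mu(A)\ge\lambda/2$. Conversely, every pair of this exceptional kind is weakly stable.*

This is Theorem 1.1 of [HJW], with a necessary correction. That theorem asserts $|u|\equiv1$ without exception, which is false. For $\lambda=0$, the trivial connection with any constant $u$ is a minimizer. For $n=4$, Section 3 constructs exceptional pairs for every $\lambda>0$. Theorem A contains every true case of the printed statement.

**Theorem B (energy identity).** *Let $\dim M=4$, and let $(A_i,u_i)$ be Yang–Mills–Higgs pairs with $\mathcal E(A_i,u_i)\le K$. If $\lambda=0$, assume also that the $u_i$ are uniformly bounded. Then there is a finite set $\Sigma$ such that a subsequence converges modulo gauge in $C^\infty_{\rm loc}(M\setminus\Sigma)$ to a Yang–Mills–Higgs pair $(A_\infty,u_\infty)$, and*
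$$
\lim_{i\to\infty}\mathcal E(A_i,u_i)=\mathcal E(A_\infty,u_\infty)+\sum_{j=1}^{\nu}\frac12\int_{S^4}|F_{\Theta_j}|^2 .
$$
*Here $\Theta_1,\dots,\Theta_\nu$ are Yang–Mills connections over $S^4$, obtained by blowing up at points tending to $\Sigma$.*

This is Theorem 1.2 of [HJW], with the bubble energy normalized in the same way as $\mathcal E$. The proviso for $\lambda=0$ is needed, since constant sections tending to infinity have zero energy.

### Earlier proofs

Summing second variations over the conformal gradient fields of the sphere goes back to Simons and to Lawson–Simons [LS]. For Yang–Mills fields it is due to Simons and Bourguignon–Lawson [BL]. Cheng [C1] treated the abelian Higgs model on $S^n$, $n\ge4$, by second inner variations, and Jin [J] recently settled the abelian case on $S^3$. The only proof I know of the general theorem is that of [HJW]. It derives the coupled Jacobi operator and evaluates it on the test variations through Weitzenböck formulas and commutator identities.

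The energy identity is proved in [HJW] using $\varepsilon$-regularity, Hodge gauges on dyadic annuli, and an iterated bubble–neck decomposition. For pure Yang–Mills fields, Rivière [Ri] used Lorentz-space duality. One can also use the neck decay estimates of Råde [Rå] and Groisser–Parker [GP]; see [CZ] for a recent neck analysis.

### What is new

**For Theorem A**, we write the energy along a conformal flow in closed form. The proof needs no general second variation formula, inner or outer. It uses no Jacobi operator, Weitzenböck formula or Riemann tensor. The test directions and the resulting trace identity are those of [HJW]. Moving a variation onto the metric is a known device [C1], and conformal weights appear in the instability arguments of Parker [P] and El Soufi [E]. The contribution is the reduction of the full non-abelian computation to the scalar identity (4), together with the correction on $S^4$.

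**For Theorem B**, one integration by parts on $M$ replaces the neck analysis (Lemma 1). No $\varepsilon$-regularity theorem, gauge on annuli, decay estimate, Lorentz space or induction over a bubble tree is needed. The ingredients have precedents:

- Refined Kato inequalities and powers of $|F|$ are used in [Rå, GKS].
- The point selection follows the exhaustion method of [DHR].
- The final estimate is an elementary counterpart of the duality in [Ri].

No result of [HJW] is used below.

## 2. Proof of Theorem A

Let $f$ be one of the coordinate functions $x_0,\dots,x_n$ on $S^n$, and write $x=(f,x')$. The flow of $X=\operatorname{grad}f$ is
$$
\varphi_t(x)=\rho_t\cdot(\sinh t+f\cosh t,\ x'),\qquad \rho_t=(\cosh t+f\sinh t)^{-1}.
$$
It satisfies $\varphi_t^*g=\rho_t^2g$. Indeed, with $f=\tanh\tau$ the metric is $\cosh^{-2}\tau\,(d\tau^2+g_{S^{n-1}})$, and $\varphi_t$ is the translation $\tau\mapsto\tau+t$.

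Lift $\varphi_t$ to bundle automorphisms $\Phi_t$ of $P$ by $A$-parallel transport along the flow lines. Put $(A_t,u_t)=\Phi_{-t}^*(A,u)$. A change of variables gives
$$
\mathcal E_g(A_t,u_t)=\mathcal E_{\varphi_t^*g}(A,u)
=\frac12\int_{S^n}\rho_t^{\,n-4}|F|^2+\rho_t^{\,n-2}|\nabla u|^2+\rho_t^{\,n}\,W(u). \tag{2}
$$

By Cartan's formula, the initial velocity of this curve is $-\zeta_f$, where $\zeta_f=(\iota_XF,\nabla_Xu)$. This velocity lies in $\mathcal C$. To see this, vary $A$ in the direction $b=df\otimes\sigma$, for which $d_Ab=-df\wedge d_A\sigma$. Criticality gives
$$
0=\int\langle F,d_Ab\rangle+\langle\nabla u,bu\rangle
=\int\langle\iota_XF,-d_A\sigma\rangle+\langle\nabla_Xu,\sigma u\rangle. \tag{3}
$$
At a critical point, the second derivative of the energy along a curve depends only on its initial velocity. So the second derivative of (2) at $t=0$ is $Q(\zeta_f)\ge0$.

Since $\rho_t^m=(1+tf+t^2/2+O(t^3))^{-m}$, its second derivative at $t=0$ is $m(m+1)f^2-m$. Summing over the $n+1$ coordinate functions, whose squares add up to $1$, we get
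$$
\sum_f\frac{d^2}{dt^2}\Big|_{t=0}\rho_t^m=m(m-n). \tag{4}
$$
Apply this to (2) with $m=n-4$, $n-2$ and $n$. The potential drops out, leaving
$$
0\le\sum_fQ(\zeta_f)=-2(n-4)\int|F|^2-(n-2)\int|\nabla u|^2 .
$$
Hence $\nabla u=0$, and $F=0$ if $n\ge5$. The first equation in (1) now gives $d_A^*F=0$. This proves part 1.

Let $\lambda>0$. Since $u$ is parallel, the second equation in (1) gives $|u|\equiv1$ or $u\equiv0$. In the latter case,
$$
\mathcal E(A+tb,tw)=\mathcal E(A+tb,0)+\frac{t^2}2\int\Big(|\nabla w|^2-\frac\lambda2|w|^2\Big)+O(t^3),
$$
and $(b,w)\in\mathcal C$ means just $d_A^*b=0$. So $(A,0)$ is weakly stable exactly when $A$ is a weakly stable Yang–Mills connection and $\mu(A)\ge\lambda/2$.

If $n\ge5$, then $A$ is flat on a simply connected manifold. Thus $E$ has a nonzero parallel section and $\mu(A)=0$, which excludes $u\equiv0$. ∎

## 3. The exception on $S^4$ occurs

This section is not needed for either theorem. The argument in [HJW] excludes $u\equiv0$ by choosing a nonzero parallel section, but on $S^4$ there need not be one. Cheng observed an analogous exception on $S^2$ [C2, Remark 1.2].

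**Proposition.** *For every $\lambda>0$ there is a weakly stable pair $(A,0)$ on $S^4$ with $G=SO(3)$. For small $\lambda>0$ one can take $E=\operatorname{ad}P$.*

*Proof.* Let $P$ be the oriented orthonormal frame bundle of $\Lambda^+T^*S^4$, with the Levi-Civita connection $A$. The curvature operator of $S^4$ is the identity. Hence
$$
F=c\sum_{a=1}^3\omega_a\otimes T_a ,
$$
where $c\ne0$ is a constant, $(\omega_a)$ is an oriented orthonormal frame of $\Lambda^+$, and $(T_a)$ is the standard basis of $\mathfrak{so}(3)$. In particular $F$ is self-dual. Since $\int(|F^+|^2-|F^-|^2)$ is independent of the connection, $A$ minimizes the Yang–Mills energy.

Let $E$ come from the irreducible representation of dimension $2\ell+1$, $\ell\ge1$. There $-\sum T_a^2=\ell(\ell+1)$, so $|Fw|=\kappa|w|$ for all $w\in E$, with $\kappa=|c|\sqrt{\ell(\ell+1)}$. For a section $w$, the identities $d_A\nabla w=Fw$ and $d_A^*F=0$ give
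$$
\kappa^2\int|w|^2=\int\langle d_A^*(Fw),\nabla w\rangle
=-\int\sum_{j=1}^4\langle(\iota_{e_j}F)\nabla_{e_j}w,\nabla w\rangle
\le2\kappa\int|\nabla w|^2 .
$$
Thus $\mu(A)\ge\kappa/2$, and $(A,0)$ is weakly stable whenever $\lambda\le\kappa$. Finally, $\kappa\to\infty$ as $\ell\to\infty$, and $\ell=1$ is the adjoint representation. ∎

## 4. Proof of Theorem B

From now on $\dim M=4$. Constants $C$ are independent of $i$, and we omit the index when discussing a single pair.

### 4.1 Two estimates

With $\Delta=\operatorname{div}\operatorname{grad}$, the second equation in (1) gives
$$
\tfrac12\Delta|u|^2=|\nabla u|^2-\tfrac\lambda2(1-|u|^2)|u|^2 .
$$
If $\lambda>0$, the maximum principle gives $|u|\le1$. So $|u|\le C$ in all cases. For small $r$, integrate the identity against a cutoff $\eta$ that equals $1$ on $B(p,r)$, is supported in $B(p,2r)$, and has $|\Delta\eta|\le Cr^{-2}$. This yields
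$$
\int_{B(p,r)}|\nabla u|^2+W(u)\le Cr^2. \tag{5}
$$

The next estimate replaces the neck analysis.

**Lemma 1.** *Uniformly in $p\in M$,*
$$
\int_M\frac{|F|}{\operatorname{dist}(\cdot,p)^2}\le C .
$$

*Proof.* Put $J=d_A^*F=\beta(u,\nabla u)$. Since $u$ is bounded and $d_A\nabla u=Fu$,
$$
|J|\le C|\nabla u|,\qquad |d_AJ|\le C(|\nabla u|^2+|F|).
$$
The Bianchi identity and the Weitzenböck formula [BL] give
$$
|\nabla^*\nabla F|\le|d_AJ|+C(|F|+|F|^2).
$$
The energy bound therefore implies $\|J\|_{L^2}+\|\nabla^*\nabla F\|_{L^1}\le C$.

Let $h=(1+|F|^2)^{1/2}$, so that $h\,dh=\langle\nabla F,F\rangle$. Integrating by parts,
$$
\int\frac{|\nabla F|^2-|dh|^2}{h}=\int\Big\langle\nabla^*\nabla F,\frac Fh\Big\rangle\le C. \tag{6}
$$

At a given point, choose an orthonormal frame with $dh(e_a)=0$ for $a\ge2$. Then $|dh|\le|\nabla_1F|$. For $a,b\ge2$, the equations $d_AF=0$ and $d_A^*F=J$ give
$$
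\nabla_1F_{ab}=\nabla_aF_{1b}-\nabla_bF_{1a},\qquad
\nabla_1F_{1b}=-J_b-\sum_{a\ge2}\nabla_aF_{ab}.
$$
Consequently
$$
|dh|^2\le|\nabla_1F|^2\le C\Big(\sum_{a\ge2}|\nabla_aF|^2+|J|^2\Big)
\le C\big(|\nabla F|^2-|dh|^2+|J|^2\big).
$$
Divide by $h\ge1$, integrate, and use (6). This gives $\int|d\sqrt h|^2\le C$. The energy bound also gives $\int h\le C$.

Now apply Hardy's inequality
$$
\int_M\frac{v^2}{\operatorname{dist}(\cdot,p)^2}\le C_M\int_M|dv|^2+v^2
$$
to $v=\sqrt h$. This inequality follows from $\int_{\mathbb R^4}v^2/|x|^2\le\int_{\mathbb R^4}|dv|^2$ by a cutoff in normal coordinates. ∎

### 4.2 Limits with bounded curvature

We use three classical facts of gauge theory. Here $\Omega$ is $M$ or $\mathbb R^4$ with finitely many points removed.

- **Coulomb gauge** ([U1]; [W, Theorem B]). A connection on the Euclidean unit four-ball with $\|F\|_{L^8}$ sufficiently small is gauge equivalent to $d+a$, where $d^*a=0$ and $\|a\|_{W^{1,8}}\le C\|F\|_{L^8}$.
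- **Patching** [DK, §4.4.2]. Suppose that near each point of $\Omega$ a sequence of connections is bounded in every $C^k$ in suitable local gauges. Then a subsequence converges in $C^\infty_{\rm loc}(\Omega)$ after global gauge transformations.
- **Removable singularities** [U2]. A finite-energy Yang–Mills connection on $\mathbb R^4$ minus a finite set extends, up to gauge, to a smooth Yang–Mills connection on a bundle over $S^4$, with the same energy.

There is also $\varepsilon>0$ such that every non-flat Yang–Mills $G$-connection on $S^4$ has $\int|F|^2>\varepsilon$. Indeed, the Weitzenböck formula and the Hölder and Sobolev inequalities give
$$
\int|\nabla F|^2+4|F|^2\le C\int|F|^3\le C\|F\|_{L^2}\int|\nabla F|^2+|F|^2 .
$$

Given points $y_i\in M$ and scales $s_i\to0$, the *blow-up at $(y_i,s_i)$* is the pullback of $(A_i,u_i)$ and of $s_i^{-2}g$ by $\xi\mapsto\exp_{y_i}(s_i\xi)$. The resulting metrics converge smoothly to the Euclidean metric. The pointwise norm of the curvature becomes $s_i^2|F_i|$, and its $L^2$ norm is unchanged. Both right-hand sides in (1) are multiplied by $s_i^2$.

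**Lemma 2.** *Suppose that the original sequence, or a blow-up of it, has locally uniformly bounded curvature on $\Omega$. Then a subsequence converges modulo gauge in $C^\infty_{\rm loc}(\Omega)$. For a blow-up, the limit connection extends to a Yang–Mills connection over $S^4$.*

*Proof.* Dilate a small normal coordinate ball to unit size, so that the curvatures are small and the metrics $g_i$ are nearly Euclidean. In Coulomb gauge, $a$ is bounded in $W^{1,8}\subset C^{0,1/2}$. The equations become
$$
\begin{aligned}
\Delta u&=a*\partial u+(\partial a+a+a*a)*u+q(u),\\
La&=a*\partial a+a*a+a*a*a+u*\partial u+a*u*u .
\end{aligned}
$$
Here $*$ denotes products whose coefficients are bounded in every $C^k$, and $q$ is a cubic polynomial with bounded coefficients. The operator $L=d^{*_{g_i}}d+dd^*$ is a small perturbation of the Euclidean Hodge Laplacian.

Since $u$ is bounded, interior $L^8$ estimates for the first equation bound $u$ in $W^{2,8}_{\rm loc}$. The second equation then bounds $a$ in $W^{2,8}_{\rm loc}$. Both are now bounded in $C^{1,1/2}_{\rm loc}$, and Schauder estimates bound all higher derivatives. Patching and Arzelà–Ascoli give the convergent subsequence.

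For a blow-up, the right-hand sides in (1) tend to zero. The limit connection is therefore Yang–Mills with $\int|F|^2\le2K$, so its singularities are removable. ∎

### 4.3 Choosing centres

Call a sequence $z_i\in M$ a *peak* if $r_i=|F_i(z_i)|^{-1/2}\to0$ and, for every $R$,
$$
r_i^2|F_i|\le4\quad\text{on }B(z_i,Rr_i)\text{ for large }i .
$$
By Lemma 2, the blow-up at $(z_i,r_i)$ has a non-flat subsequential limit. So for some $R$, along a subsequence, $\int_{B(z_i,Rr_i)}|F_i|^2>\varepsilon$.

Call two peaks *separated* if $\operatorname{dist}(z_i,z_i')/(r_i+r_i')\to\infty$. Their balls are then eventually disjoint. Hence no subsequence carries more than $2K/\varepsilon$ pairwise separated peaks. Pass to a subsequence carrying the largest possible number of them.

Let $Z_i$ consist of the $i$-th points of these peaks and one fixed point of $M$, included so that $Z_i\ne\varnothing$. Put $\delta_i=\operatorname{dist}(\cdot,Z_i)$. We claim that
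$$
\delta_i^2|F_i|\le C\quad\text{on }M. \tag{7}
$$

Suppose not. Along a subsequence, the maximum of $\delta_i^2|F_i|$, attained at $y_i$, tends to infinity. Put $t_i=|F_i(y_i)|^{-1/2}$, so that $\delta_i(y_i)/t_i\to\infty$. The choice of $y_i$ gives $t_i^2|F_i|\le4$ on $B(y_i,\delta_i(y_i)/2)$. Thus $(y_i)$ is a peak.

For each chosen peak $(z_i)$, we have $\operatorname{dist}(y_i,z_i)/t_i\ge\delta_i(y_i)/t_i\to\infty$. Also $\operatorname{dist}(y_i,z_i)/r_i\to\infty$, because for large $i$ the inclusion $y_i\in B(z_i,Rr_i)$ would give $\delta_i(y_i)^2|F_i(y_i)|\le4R^2$. So the new peak is separated from all the chosen ones. This contradiction proves (7).

Pass to a subsequence along which the points of $Z_i$ converge, and let $\Sigma$ be the set of their limits. By (7) and Lemma 2, a further subsequence converges on $M\setminus\Sigma$ to a Yang–Mills–Higgs pair $(A_\infty,u_\infty)$. With $M_i^R=\{\delta_i\ge1/R\}$, it follows that
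$$
\lim_{R\to\infty}\lim_{i\to\infty}\int_{M_i^R}|F_i|^2=\int_M|F_\infty|^2. \tag{8}
$$

### 4.4 Collecting bubbles

Call a sequence $y=(y_i)$ a *marker* if
$$
s_i:=\delta_i(y_i)\to0,\qquad\liminf_{i\to\infty} s_i^2|F_i(y_i)|>0 .
$$
For $R\ge1$, its *region* is
$$
U_i^R(y)=\{x:\operatorname{dist}(x,y_i)\le Rs_i,\ \ \delta_i(x)\ge s_i/R\}.
$$

Blow up at $(y_i,s_i)$. Along a subsequence, each rescaled point of $Z_i$ converges or escapes to infinity. The limits form a finite set $Y\subset\mathbb R^4$ at distance $1$ from the origin, and $\delta_i/s_i\to\operatorname{dist}(\cdot,Y)$ locally uniformly.

By (7) and Lemma 2, a subsequence of the blow-up converges on $\mathbb R^4\setminus Y$. Its limit connection extends to a Yang–Mills connection $\Theta$ over $S^4$, whose curvature at the origin is nonzero. Thus
$$
\lim_{R\to\infty}\lim_{i\to\infty}\int_{U_i^R(y)}|F_i|^2=\int_{S^4}|F_\Theta|^2>\varepsilon. \tag{9}
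$$

Call two markers *separated* if, for every $R$, their regions are disjoint for large $i$. By (9), no subsequence carries more than $2K/\varepsilon$ pairwise separated markers. Pass to a subsequence carrying the largest possible number, say $y^1,\dots,y^\nu$. Refine it so that (9) holds for each of them, with limits $\Theta_1,\dots,\Theta_\nu$.

Let
$$
N_i^R=M\setminus\Big(M_i^R\cup\bigcup_{j=1}^\nu U_i^R(y^j)\Big).
$$
These sets decrease as $R$ grows. We claim that
$$
\lim_{R\to\infty}\limsup_{i\to\infty}\ \sup_{N_i^R}\delta_i^2|F_i|=0. \tag{10}
$$

Otherwise, along a subsequence, there are $R_i\to\infty$ and $y_i'\in N_i^{R_i}$ with $\delta_i(y_i')^2|F_i(y_i')|\ge c>0$. Since $s_i'=\delta_i(y_i')<1/R_i$, the sequence $y'$ is a marker.

Fix $R$ and a chosen marker $y$. Suppose that some $x$ lies in both $U_i^R(y)$ and $U_i^R(y')$. Then $\delta_i(x)$ lies in both $[s_i/R,2Rs_i]$ and $[s_i'/R,2Rs_i']$. Hence
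$$
\frac1{2R^2}\le\frac{s_i'}{s_i}\le2R^2,\qquad
\operatorname{dist}(y_i,y_i')\le R(s_i+s_i')\le3R^3s_i .
$$
So $y_i'\in U_i^{3R^3}(y)$, which is impossible once $R_i\ge3R^3$. Therefore $y'$ is separated from every chosen marker. This contradicts the maximality of $\nu$ and proves (10).

### 4.5 No energy is left over

The number of points in $Z_i$ is bounded, so Lemma 1 gives
$$
\int_{N_i^R}|F_i|^2
\le\Big(\sup_{N_i^R}\delta_i^2|F_i|\Big)\sum_{z\in Z_i}\int_M\frac{|F_i|}{\operatorname{dist}(\cdot,z)^2}
\le C\sup_{N_i^R}\delta_i^2|F_i| .
$$
By (10), this tends to zero when we let $i\to\infty$ and then $R\to\infty$.

For fixed $R$ and large $i$, the regions $U_i^R(y^j)$ are pairwise disjoint. They also miss $M_i^R$, since $\delta_i\to0$ uniformly on them. Adding (8) and (9) therefore gives
$$
\lim_{i\to\infty}\int_M|F_i|^2=\int_M|F_\infty|^2+\sum_{j=1}^\nu\int_{S^4}|F_{\Theta_j}|^2 .
$$
Finally, smooth convergence away from $\Sigma$ and estimate (5) near $\Sigma$ show that $\int_M|\nabla u_i|^2+W(u_i)$ converges to the corresponding integral for $(A_\infty,u_\infty)$. This proves Theorem B. ∎
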